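\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{asn}{Assumption}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Limited-Information Identification\\ of the Discount Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the discount factor of a population of price-taking agents can be identified from aggregate time series when all individual state variables are latent. Payoffs are linear in prices but otherwise unrestricted, as are choice sets, laws of motion, and the distribution and persistence of unobservables. A discount factor is consistent with the impulse responses of prices and quantities to observed shocks if and only if a discounted cross-spectrum of these responses is Hermitian and positive semidefinite. The characterization is exact: behavior is not linearized. Generically, one shock leaves an interval of discount factors, two shocks leave a discrete set, and three shocks leave a single point. Two shocks suffice under a sign condition that can be checked in the data, but not in general.
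\end{abstract}

\section{Introduction}

Dynamic models of demand, investment, and technology adoption are built to predict how agents react to policies that are temporary or announced in advance. These predictions hinge on the discount factor. Yet applied researchers usually fix this parameter, because choice data alone do not identify it. In the standard dynamic discrete choice model, every discount factor fits the data for a suitable payoff function (Rust, 1994, Lemma 3.3; Magnac and Thesmar, 2002, Proposition 2).

A growing literature restores identification through exclusion restrictions (Abbring and Daljord, 2020a), linearity in parameters (Komarova et al., 2018), or shape restrictions (Hao, Kasahara, and Shimotsu, 2026). These results start from choice probabilities conditional on the agent's state, and they take the distribution of the transitory taste shocks as known. Both ingredients are often unavailable. The states that make a problem dynamic, such as inventories, productivity, or beliefs, tend to be persistent and unobserved, and many data sets contain only market totals. Whether the discount factor is identified when nothing is known about the states or the distribution of unobservables has, to our knowledge, remained open.

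In this paper we answer the question for price-taking agents whose payoffs are linear in prices. The econometrician observes time series of prices, aggregate quantities, and shocks that affect the agents only through prices. Choices may be discrete or continuous, latent states may be infinite-dimensional, and prices may be endogenous. We derive the sharp identified set for the discount factor given the impulse responses of prices and quantities. The result also lists all the restrictions that dynamic optimization places on these responses.

Our starting point is the idea of Liu, Plagborg-M{\o}ller, and Tan (2026, henceforth ``LPT''). They observe that a shock is unrelated to the inherited distribution of individual states. A block of heterogeneous agents can therefore be studied on its own, by comparing the impulse responses of its outputs with those of the aggregates it takes as given. LPT link the two sets of responses through Jacobians computed from a parametric, linearized model of the block, so the rest of the economy is unrestricted but the block is fully specified. We use their comparison with the block left unspecified too. Optimization alone makes the reaction to future prices a discounted mirror image of the reaction to past prices, and this reveals the discount factor.

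We then determine how many shocks are needed. One shock yields only inequalities. With a single autoregressive price, a common empirical specification, these may have no bite at all. Two shocks yield an equation, whose solutions are generically isolated but may be multiple. Three shocks generically yield point identification. We also give a simple sufficient condition for point identification with two shocks, and a root-$T$ consistent estimator that does not require solving a dynamic program.

Our assumptions are not nested with those of the earlier literature. We need a common discount factor, rational expectations, and shocks that shift the other side of the market linearly. We do not cover income effects or market power. Sharpness refers to the information in the impulse responses. It extends to the entire distribution of the data when the data are linear in the shocks, while nonlinear features of the data could shrink the set further.

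\paragraph{Literature.}
The closest identification results are those of Abbring and Daljord (2020a) and Hao, Kasahara, and Shimotsu (2026), who characterize the discount factor as a root of a power series or polynomial built from conditional choice probabilities. See H.~Liu and Lin (2026) for other recent work on the dynamic discrete choice model. We too obtain a power series, but its coefficients are aggregate impulse responses. In the finite-state model of Norets and Tang (2014), an unrestricted error distribution leaves the discount factor unidentified, as Abbring and Daljord (2020a) point out.

Existing treatments of persistent unobservables use micro data and restrict the latent state (Kasahara and Shimotsu, 2009; Hu and Shum, 2012; Berry and Compiani, 2023), or specify the latent dynamics (Ching and Osborne, 2020). De Groote and Verboven (2019) and Kalouptsidi, Scott, and Souza-Rodrigues (2021) leave the process for market-level states unspecified, but rely on a known error distribution and on terminal actions or finite dependence. We need none of these features.

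The symmetry of price effects goes back to Hotelling (1932). Caputo (1990) derives it for discounted cumulative demands in deterministic dynamic problems, and Allen and Rehbeck (2019) use it for identification in static models with latent heterogeneity. It is visible in the lead and lag coefficients of linear Euler equations (Becker, Grossman, and Murphy, 1994). With income effects, it cannot be tested through the average Slutsky matrix (Kono, 2025). Our contribution is an exact version for aggregate responses under aggregate risk, together with its converse and the resulting identification theory.

Our proofs borrow several devices. We treat an agent's history as a report, as in mechanism design (Rochet, 1987; Pavan, Segal, and Toikka, 2014). Endogenous prices are handled with the surplus function of Lucas and Prescott (1971), and impulse responses are average derivatives in the sense of Stoker (1986). The frequency-domain criterion is in the spirit of Kalman's (1964) solution of the inverse linear-quadratic control problem. Using shocks as instruments for forward-looking equations, on which LPT build, follows Barnichon and Mesters (2020).

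\paragraph{Outline.}
Section \ref{sec:example} explains the argument in a model of stockpiling. Section \ref{sec:framework} sets up the general framework, and Section \ref{sec:theory} states the results. Section \ref{sec:illus} works out special cases, and Section \ref{sec:concl} concludes. All proofs are in Appendix \ref{app:proofs}.

\section{Motivating example}\label{sec:example}

This section is informal, and none of the later proofs rely on it.

\subsection{Stockpiling model}

Households buy a storable good at price $p_t$, as in Hendel and Nevo (2006). They differ in tastes, storage costs, and inventories, none of which the econometrician observes. Each household maximizes the expected sum of utility minus expenditure, discounted with the factor $\beta$. Let $Q_t$ be minus the aggregate purchases, that is, the households' net supply.

\subsection{Sequence-space representation}

Suppose a deterministic price path is announced at date 0, and let $V(p_0,p_1,\dots)$ be the average of the households' maximized payoffs. The envelope theorem gives $\partial V/\partial p_t=\beta^tQ_t$. If $V$ is smooth, its Hessian is symmetric. The sequence-space Jacobian $J_{t,k}\equiv\partial Q_t/\partial p_k$ of Auclert et al.\ (2021) then satisfies
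\begin{equation}\label{eq:mirror}
J_{0,k}=\beta^kJ_{k,0}.
\end{equation}
Inventories and tastes affect both sides of this equation, but not their ratio.

\subsection{Shocks as instruments}

Let $\psi_k$ and $\Theta_k$ be the horizon-$k$ responses of price and quantity to a shock. The moment condition of LPT reads $\Theta_0=\sum_kJ_{0,k}\psi_k$, with $J_{0,k}$ supplied by a parametric model. Suppose instead that we observe two shocks. The first raises the price by one unit for one period only, so its quantity responses are $\Theta^{(1)}_k=J_{k,0}$. Inserting \eqref{eq:mirror} into the moment condition for the second shock gives
\begin{equation}\label{eq:example}
\Theta^{(2)}_0=\sum_{k=0}^\infty\beta^k\,\Theta^{(1)}_k\psi^{(2)}_k .
\end{equation}
The only unknown is $\beta$. If the second shock is news of a one-period unit price change next period, then
\begin{equation}\label{eq:ratio}
\beta=\Theta^{(2)}_0/\Theta^{(1)}_1 .
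\end{equation}
In words, the discount factor is the dip in sales before an announced promotion divided by the dip after a surprise promotion.

\subsection{Summary and outlook}

This derivation assumes smoothness and ignores aggregate risk, and it relies on special price paths. It also does not tell us whether optimization implies further restrictions. The rest of the paper deals with these issues.

\section{General framework}\label{sec:framework}

\subsection{Model}

Time is indexed by $t\in\mathbb Z$. There are observed aggregate shocks $z_t\in\R^d$, unobserved aggregate shocks $\eta_t$, and agent-specific shocks $\varepsilon_t$, which may include a permanent type. Superscript $t$ denotes a history up to date $t$. The agent's information $\F_t$ is generated by $(z^t,\eta^t,\varepsilon^t)$. Unobserved shocks, states, and actions take values in arbitrary standard Borel spaces, and all functions are measurable.

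An agent in state $s_t$ chooses an action $a_t\in\mathcal A(s_t)$. The flow payoff and the next state are
\begin{equation}\label{eq:model}
u(s_t,a_t)+p_t'q(s_t,a_t),\qquad s_{t+1}=\mathcal T(s_t,a_t,\eta_{t+1},\varepsilon_{t+1}).
\end{equation}
Here $q$ is the net supply of $d_p$ goods. The agent takes as given the price vector $p_t$, which is a function of $(z^t,\eta^t)$. Aggregate net supply is
\[
Q_t\equiv E[q(s_t,a_t)\mid z^t,\eta^t].
\]
The econometrician observes $(z_t,p_t,Q_t)$ and knows none of $u$, $q$, $\mathcal A$, $\mathcal T$, or the law of $(\eta_t,\varepsilon_t)$.

The content of \eqref{eq:model} is that $z_t$ matters to the agent only through prices. The state can contain the current values of $\eta_t$ and $\varepsilon_t$, so the model includes dynamic discrete choice with serially correlated errors of unknown distribution. A permanent, positive, agent-specific price coefficient can be divided out.

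\subsection{Moment conditions}

Let $f$ be the density of $z_t$ and $\sigma\equiv-\nabla\log f$. Define the $d_p\times d$ impulse response matrices
\begin{equation}\label{eq:irf}
\psi_k\equiv E[p_{t+k}\sigma(z_t)'],\qquad \Theta_k\equiv E[Q_{t+k}\sigma(z_t)'],\qquad k\ge0 .
\end{equation}
They measure the average effects of a marginal change in $z_t$. If $z_t$ is Gaussian, or if the data are linear in $z_t$, they are the ordinary local projection coefficients. Both sequences are square-summable under our assumptions. Write $\iota=\sqrt{-1}$.

\begin{defn}[Discounted cross-spectrum]\label{def:B}
For square-summable $\psi,\Theta$ and $b\in(0,1)$, let
\begin{align*}
G_h(b)&\equiv\sum_{k=0}^\infty b^k\psi_{k+h}'\Theta_k,\qquad h\ge0,\\
S_b(\omega)&\equiv G_0(b)+\sum_{h=1}^\infty b^{h/2}\left\{e^{-\iota h\omega}G_h(b)+e^{\iota h\omega}G_h(b)'\right\}.
\end{align*}
Let $\B(\psi,\Theta)$ be the set of $b\in(0,1)$ such that $S_b(\omega)$ is Hermitian and positive semidefinite for all $\omega\in[0,2\pi]$.
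\end{defn}

The matrix $S_b(\omega)$ is Hermitian if and only if
\begin{equation}\label{eq:R}
R(b)\equiv G_0(b)-G_0(b)'=\sum_{k=0}^\infty b^k\left(\psi_k'\Theta_k-\Theta_k'\psi_k\right)=0 .
\end{equation}
These $d(d-1)/2$ equations generalize \eqref{eq:example}. Semidefiniteness is a dynamic version of the law of supply.

\subsection{Estimator}\label{sec:estimator}

Suppose $d\ge2$ and $\sigma$ is known. Given a sample of length $T$, let $\widehat\Theta_k\equiv T^{-1}\sum_{t=1}^{T-k}Q_{t+k}\sigma(z_t)'$, which is zero for $k\ge T$, and define $\widehat\psi_k$ likewise. Let $g(b)$ collect the entries of $R(b)$ above the diagonal, and let $\widehat g(b)$ be the same expression with the estimated responses. For a compact interval $\mathcal I\subset(0,1)$ and a weight matrix $\widehat W$, the estimator $\widehat\beta$ minimizes $\widehat g(b)'\widehat W\widehat g(b)$ over $\mathcal I$.

With Gaussian shocks one can use $z_t$ in place of $\sigma(z_t)$. Indeed, multiplying all $\psi_k$ and $\Theta_k$ on the right by the same nonsingular matrix changes neither $\B$ nor the roots of $R$.

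\section{Theoretical results}\label{sec:theory}

\subsection{Main assumptions}

Norms of vectors and matrices are Euclidean.

\begin{asn}[Shocks]\label{asn:shocks}
(i) The $z_t$ are i.i.d.\ with mean zero and finite fourth moments. They are independent of the strictly stationary process $\{(\eta_t,\varepsilon_t)\}$.
(ii) The density $f$ is positive and twice continuously differentiable. For some $\varrho>0$, the random variable
\[
\sup_{\|w\|\le\varrho}\frac{f(z_t-w)+\|\nabla f(z_t-w)\|+\|\nabla^2f(z_t-w)\|}{f(z_t)}
\]
has a finite second moment.
\end{asn}

Gaussian distributions, their finite mixtures, and Student distributions with more than four degrees of freedom satisfy the conditions on $f$. Apart from stationarity, the serial dependence of the unobservables is unrestricted.

\begin{asn}[Optimization]\label{asn:opt}
There exist $\beta\in(0,1)$ and a function $\kappa\ge|u|+\|q\|^2$ such that:
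(i) $(s_t,a_t)$ is a time-invariant function of $(z^t,\eta^t,\varepsilon^t)$ that is almost surely feasible and obeys the law of motion, with $E[\kappa(s_t,a_t)^2]<\infty$.
(ii) For every date $l$, this plan maximizes
\[
E\left[\sum_{t\ge l}\beta^t\{u(\tilde s_t,\tilde a_t)+p_t'q(\tilde s_t,\tilde a_t)\}\,\Big|\,\F_l\right]
\]
among the feasible adapted plans with $\tilde s_l=s_l$ and $\sum_{t\ge l}\beta^tE[\kappa(\tilde s_t,\tilde a_t)]<\infty$.
\end{asn}

The function $\kappa$ serves only to rule out explosive plans. We do not assume that policies are continuous or unique, or that the problem is concave.

\begin{asn}[Prices]\label{asn:prices}
$E\|p_t\|^4<\infty$, and
\[
p_t=\sum_{k=0}^\infty\pi_kz_{t-k}+r_t-\Gamma Q_t ,
\]
where $\sum_k\|\pi_k\|^2<\infty$, $r_t$ is a time-invariant function of $\eta^t$, and $\Gamma$ is symmetric positive semidefinite.
\end{asn}

None of $\pi_k$, $r_t$, and $\Gamma$ needs to be known. The case $\Gamma=0$ covers any price process that is linear in $z$ and additive in the other shocks. The case $\Gamma\neq0$ covers a market in which the agents face a linear curve with observed and unobserved shifters, so that equilibrium prices inherit the nonlinearity of $Q_t$. In both cases $r_t$ may be correlated with the agents' payoff shocks.

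We call any specification that satisfies Assumptions \ref{asn:shocks}--\ref{asn:prices} an \emph{economy}.

\subsection{Identified set}

Our first result holds without any approximation.

\begin{prop}[Moment conditions]\label{prop:nec}
In every economy, $\beta\in\B(\psi,\Theta)$.
\end{prop}

The proof uses the fact that an agent can always act as if the shocks had taken different values. This plan is feasible, because the shocks enter neither the constraints nor the law of motion. It cannot be profitable. The first-order conditions of this comparison give \eqref{eq:R}, and the second-order conditions give semidefiniteness. The smoothness needed for both comes from the density of the shocks.

The converse also holds.

\begin{prop}[Sharpness]\label{prop:sharp}
Let $\{z_t\}$ be as in Assumption \ref{asn:shocks}, let $\psi,\Theta$ be square-summable, and let $b\in\B(\psi,\Theta)$. Let $\{(r_t,e_t)\}$ be any strictly stationary process in $\R^{2d_p}$ that has finite fourth moments and is independent of $\{z_t\}$. Then there is an economy with discount factor $b$ in which
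\begin{equation}\label{eq:linear}
p_t=\sum_{k=0}^\infty\psi_kz_{t-k}+r_t,\qquad Q_t=\sum_{k=0}^\infty\Theta_kz_{t-k}+e_t .
\end{equation}
Its impulse responses are $\psi$ and $\Theta$.
\end{prop}

Thus $\B(\psi,\Theta)$ is exactly the set of discount factors consistent with the impulse responses. A pair $(\psi,\Theta)$ can arise in some economy if and only if this set is nonempty. If the data have the form \eqref{eq:linear}, no other feature of their distribution can shrink the set.

\subsection{Point identification}

The size of $\B$ depends on how much the shocks move prices.

\begin{asn}[Relevance]\label{asn:rel}
(i) No nonzero $y\in\R^d$ satisfies $\psi_ky=0$ for all $k$. (ii) $\psi_k\ne0$ for at least two values of $k$.
\end{asn}

Part (i) says that no shock is redundant. Part (ii) says that the price responses are not confined to one horizon. Some such condition is needed: if $\psi_k=0$ for all $k\ge1$, then $S_b$ does not depend on $b$. The assumption can hold for any $d$ even when there is a single price.

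Fix $\beta$ and $\psi$, and let
\[
\C\equiv\{\Theta\in\ell^2:\beta\in\B(\psi,\Theta)\}.
\]
This is a closed convex cone, which we endow with the $\ell^2$ topology. By Propositions \ref{prop:nec} and \ref{prop:sharp}, it consists of the quantity responses that economies with this $\beta$ and $\psi$ can generate. We state genericity relative to $\C$, since a statement about all conceivable data may say nothing about the data a model can produce (Abbring and Daljord, 2020b).

\begin{prop}[Number of shocks]\label{prop:number}
Let $\psi$ be square-summable and satisfy Assumption \ref{asn:rel}.
\begin{enumerate}
\item[(i)] If $d=1$, then $\B(\psi,\Theta)$ contains an open interval around $\beta$ for all $\Theta$ in an open dense subset of $\C$.
\item[(ii)] If $d=2$, then $\B(\psi,\Theta)$ has no accumulation point in $[0,1)$ for all $\Theta$ in an open dense subset of $\C$. If $\psi_k\ne0$ for at least three values of $k$, then $\B(\psi,\Theta)$ has at least two elements on a nonempty open subset of $\C$.
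\item[(iii)] If $d\ge3$, then $\B(\psi,\Theta)=\{\beta\}$ for all $\Theta$ in a dense $G_\delta$ subset of $\C$.
\end{enumerate}
\end{prop}

Generic point identification also holds within the class of discrete choice economies, and in a measure-theoretic sense.

\begin{cor}[Discrete choice]\label{cor:logit}
Take any economy with $\Gamma=0$ and $d\ge3$ that satisfies Assumption \ref{asn:rel}. There are four types of dynamic binary logit agents with discount factor $\beta$ that have the following property. If these types replace shares $\lambda_1,\dots,\lambda_4>0$ of the population, with $\sum_m\lambda_m<1$, then $\B=\{\beta\}$ for Lebesgue-almost every $\lambda$.
\end{cor}

The next condition does not appeal to genericity and involves only observables.

\begin{prop}[Sign condition]\label{prop:sign}
In any economy, suppose there are $y,\tilde y\in\R^d$ and $k_0\ge0$ such that the numbers $\rho_k\equiv y'(\psi_k'\Theta_k-\Theta_k'\psi_k)\tilde y$ are not all zero, are nonnegative for $k\le k_0$, and are nonpositive for $k>k_0$. Then $\beta$ is the only root of $R$ in $(0,1)$, so $\B=\{\beta\}$. Moreover, $dR(\beta)/db\ne0$.
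\end{prop}

In \eqref{eq:example}, the condition holds whenever the products $\Theta_k^{(1)}\psi_k^{(2)}$, $k\ge1$, have a common sign and are not all zero. This is the case if the second shock raises prices at all horizons and a promotion is followed only by dips in sales.

\subsection{Consistency and asymptotic normality}

Let $\gamma_k$ stack the entries of $\psi_k$ and $\Theta_k$, and let $\widehat\gamma_k$ be its estimate from Section \ref{sec:estimator}.

\begin{asn}[Sampling]\label{asn:sampling}
(i) For some constant $C$, $TE\|\widehat\gamma_k-\gamma_k\|^2\le C(1+k)$ for all $k$ and $T$.
(ii) For every $K$, $\sqrt T(\widehat\gamma_k-\gamma_k)_{k\le K}$ converges in distribution to a centered normal vector.
(iii) $\widehat W$ converges in probability to a symmetric positive definite matrix $W$.
\end{asn}

Parts (i) and (ii) are the usual variance bound and central limit theorem for sample cross-covariances under weak dependence.

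\begin{prop}[Asymptotic normality]\label{prop:AN}
Consider an economy that satisfies Assumption \ref{asn:sampling}. Suppose $\beta$ is interior to $\mathcal I$ and is the only root of $g$ in $\mathcal I$, and that $\dot g\equiv dg(\beta)/db\ne0$. Then $\sqrt T\widehat g(\beta)\overset{d}{\to}N(0,\Omega)$ for some $\Omega$, and
\[
\sqrt T(\widehat\beta-\beta)\overset{d}{\to}N\left(0,\frac{\dot g'W\Omega W\dot g}{(\dot g'W\dot g)^2}\right).
\]
\end{prop}

\section{Illustrations}\label{sec:illus}

\paragraph{Autoregressive prices.}
Suppose $p_t=Ap_{t-1}+z_t$ with $A$ stable, so the shocks can be recovered from prices. Then $\psi_k=A^k$ and $G_h(b)=(A')^hG_0(b)$. If $G_0=G_0(b)$ is symmetric, summing the geometric series gives
\[
S_b(\omega)=(I-\zeta A')^{-1}(G_0-bA'G_0A)(I-\bar\zeta A)^{-1},\qquad\zeta\equiv\sqrt b\,e^{-\iota\omega}.
\]
Hence $b\in\B$ if and only if $G_0(b)$ is symmetric and $G_0(b)-bA'G_0(b)A$ is positive semidefinite.

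With a single price and $0\le A<1$, the condition is $\sum_k(bA)^k\Theta_k\ge0$. Summation by parts shows that it holds for every $b$ if the cumulated responses $\sum_{j\le k}\Theta_j$ are nonnegative. The impulse responses then say nothing about the discount factor.

\paragraph{Adjustment costs.}
Let the flow payoff be $p_tq_t-\frac12(q_t-\lambda q_{t-1})^2$ with $0<|\lambda|<1$. The optimal policy is $q_t=\lambda q_{t-1}+\sum_j(\beta\lambda)^jE[p_{t+j}\mid\F_t]$. Let two shocks move the price along the paths $\rho_1^k$ and $\rho_2^k$, where $|\rho_1|,|\rho_2|<1$. Then
\[
R_{12}(b)=\frac{\lambda(\rho_1-\rho_2)(b-\beta)}{(1-b\rho_1\rho_2)\prod_{i=1}^2(1-b\lambda\rho_i)(1-\beta\lambda\rho_i)} .
\]
An econometrician who knows nothing about the cost function recovers $\beta$ whenever the two shocks differ in persistence. No announcements are needed.

\paragraph{Several discount factors.}
Suppose $\Gamma=0$ and the population consists of finitely many groups with different discount factors. Proposition \ref{prop:nec} applies to each group. The ratio \eqref{eq:ratio} is then a weighted average of the groups' discount factors, with weights equal to their shares in $\Theta_1^{(1)}$.

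\section{Conclusion}\label{sec:concl}

We characterized the discount factors that are consistent with the aggregate impulse responses of a population of optimizing, price-taking agents with arbitrary latent states. The identified set is described by a single condition in the frequency domain. It generically reduces to a point with three shocks, and it does so with two under a sign condition. The resulting estimate requires no model of the agents' states, so it can replace a calibrated value in any structural model of the form \eqref{eq:model}.

\appendix
\section{Proofs}\label{app:proofs}

We set $\psi_k=\Theta_k=\pi_k=0$ for $k<0$. An asterisk denotes the conjugate transpose, and $\|X\|_2\equiv(E\|X\|^2)^{1/2}$. The Cauchy--Schwarz inequality gives $\|G_h(b)\|\le\|\psi\|_{\ell^2}\|\Theta\|_{\ell^2}$. It follows that $S_b(\omega)$ and $R(b)$ are linear in $\Theta$ and jointly continuous in $(b,\Theta,\omega)$, and that $R$ is analytic on $(-1,1)$.

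\subsection{Auxiliary results}

\begin{lem}[Toeplitz forms]\label{lem:toeplitz}
Let $\{C_h\}_{h\in\mathbb Z}$ be absolutely summable real matrices with $C_{-h}=C_h'$, and let $S(\omega)=\sum_hC_he^{-\iota h\omega}$. If $\sum_{k,l\ge0}y_k'C_{l-k}y_l\ge0$ for all finitely supported real sequences $y$, then $S(\omega)$ is positive semidefinite for all $\omega$. Conversely, if $S$ is positive semidefinite, the inequality holds for all square-summable $y$.
\end{lem}

\begin{proof}
A real symmetric positive semidefinite matrix is also positive semidefinite on complex vectors. Take $y_k=e^{-\iota k\omega}\xi$ for $0\le k\le n$, divide by $n+1$, and let $n\to\infty$. This gives $\xi^*S(\omega)\xi\ge0$. Conversely, the quadratic form equals $(2\pi)^{-1}\int_0^{2\pi}\hat y^*S\hat y\,d\omega$, where $\hat y(\omega)=\sum_ly_le^{\iota l\omega}$.
\end{proof}

Fix $n\ge0$, and let $w=(w_0',\dots,w_n')'$ be a deterministic vector. For a function $X$ of the shocks, let $X^w$ be the same function with $z_k$ replaced by $z_k+w_k$ for $0\le k\le n$. Since $f>0$, the shifted and original shocks have equivalent laws. Almost sure identities are therefore preserved by the shift, and
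\[
E[X^w]=E[\Lambda_wX],\qquad\Lambda_w\equiv\prod_{k=0}^n\frac{f(z_k-w_k)}{f(z_k)} .
\]

\begin{lem}[Smoothness]\label{lem:smooth}
Under Assumption \ref{asn:shocks}, if $\|X\|_2<\infty$, then $w\mapsto E[X^w]$ is twice continuously differentiable on $\{\max_k\|w_k\|<\varrho\}$. This function and its first two derivatives are bounded by a constant times $\|X\|_2$, where the constant does not depend on $X$. Its derivative with respect to $w_k'$ at zero is $E[X\sigma(z_k)']$.
\end{lem}

\begin{proof}
The function $\Lambda_w$ and its first two derivatives are bounded by a constant times a product of $n+1$ independent copies of the supremum in Assumption \ref{asn:shocks}(ii). This product has a finite second moment. Apply the Cauchy--Schwarz inequality and dominated convergence.
\end{proof}

Taking $X=1$ and $X=z_0$ gives $E[\sigma(z_0)]=0$ and $E[z_0\sigma(z_0)']=I$. Hence the $\sigma(z_t)$ are mutually orthogonal, and Bessel's inequality shows that the responses \eqref{eq:irf} are square-summable. Assumption \ref{asn:prices} gives
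\begin{equation}\label{eq:psipi}
\psi_k=\pi_k-\Gamma\Theta_k .
\end{equation}

\subsection{Moment conditions}

Write $u_t,q_t,\kappa_t$ for the values along the optimal plan. Let $\|y\|_\Gamma^2\equiv y'\Gamma y$ and $(\pi*w)_t\equiv\sum_{k=0}^n\pi_{t-k}w_k$, and define $\Theta*w$ likewise. Set
\[
c_t\equiv p_t+\Gamma Q_t,\qquad Y_t\equiv u_t+c_t'Q_t-\tfrac12\|Q_t\|_\Gamma^2 .
\]
Assumption \ref{asn:prices} implies $c_t^w=c_t+(\pi*w)_t$. Since $Q_t$ and $p_t$ have fourth moments, $Y_t$ has a second moment. Define
\[
N(w)\equiv\sum_{t\ge0}\beta^tE[Y_t^w],\qquad M_t(w)\equiv E[Q_t^w].
\]
By Lemma \ref{lem:smooth} and stationarity, these functions are twice continuously differentiable near zero, and the derivatives of $M_t$ are bounded uniformly in $t$. Moreover, $\partial M_t(0)/\partial w_k'=\Theta_{t-k}$.

\begin{lem}[Mimicking inequality]\label{lem:mimic}
Let $0\le l\le n$, and let $v,w$ have all components of norm less than $\varrho/2$. Suppose $v_k=0$ for $k>l$ and $w_k=v_k$ for $k<l$. Then, in every economy,
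\begin{equation}\label{eq:mimic}
N(w)-N(v)\le\sum_{t\ge0}\beta^t\left\{(\pi*(w-v))_t'M_t(w)-\tfrac12\|M_t(w)-M_t(v)\|_\Gamma^2\right\}.
\end{equation}
\end{lem}

\begin{proof}
Let $\delta=w-v$, which vanishes before date $l$. Consider the plan $(s_t^\delta,a_t^\delta)_{t\ge l}$. It is adapted. It is feasible and obeys the law of motion, because neither $\mathcal A$ nor $\mathcal T$ involves $z$. It starts from $s_l^\delta=s_l$, because $s_l$ is almost surely a function of $(z^{l-1},\eta^l,\varepsilon^l)$. By Lemma \ref{lem:smooth}, $E[\kappa_t^\delta]$ is bounded in $t$. Assumption \ref{asn:opt} therefore gives $E[\Delta\mid\F_l]\le0$, where
\[
\Delta\equiv\sum_{t\ge0}\beta^t\left(u_t^\delta+p_t'q_t^\delta-u_t-p_t'q_t\right)
\]
and the terms with $t<l$ are zero.

The weight $\Lambda_v$ is positive and $\F_l$-measurable. Also $E[\Lambda_v|\Delta|]=E|\Delta^v|<\infty$, by Lemma \ref{lem:smooth} applied to $|u_t|$, $\|p_t\|^2$, and $\|q_t\|^2$. Hence $E[\Delta^v]=E[\Lambda_v\Delta]\le0$.

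Because $z$ is independent of $(\eta,\varepsilon)$, conditioning on $(z^t,\eta^t)$ amounts to integrating $\varepsilon^t$ against a conditional law that does not involve $z$. Thus $E[q_t^w\mid z^t,\eta^t]=Q_t^w$, and the inequality $E[\Delta^v]\le0$ reads
\[
\sum_{t\ge0}\beta^tE\left[u_t^w-u_t^v+(p_t^v)'(Q_t^w-Q_t^v)\right]\le0 .
\]
Substituting $p_t^v=c_t^v-\Gamma Q_t^v$ and $c_t^v=c_t^w-(\pi*\delta)_t$ shows that the term in square brackets equals
\[
Y_t^w-Y_t^v-(\pi*\delta)_t'Q_t^w+\tfrac12\|Q_t^w-Q_t^v\|_\Gamma^2 .
\]
Jensen's inequality, applied to the last term, gives \eqref{eq:mimic}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
For $0\le k,l\le n$, define the $d\times d$ blocks
\[
A_{lk}\equiv\sum_{t\ge0}\beta^t\pi_{t-l}'\Theta_{t-k},\qquad
D_{lk}\equiv\sum_{t\ge0}\beta^t\Theta_{t-l}'\Gamma\Theta_{t-k},\qquad
H_{lk}\equiv\frac{\partial^2N(0)}{\partial w_l\,\partial w_k'} .
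\]
The block matrices $D$ and $H$ are symmetric.

\medskip
\emph{(i) First-order conditions.} In \eqref{eq:mimic}, let $w-v$ be supported on date $l$ and tend to zero from an arbitrary direction. Since the opposite direction is also allowed,
\begin{equation}\label{eq:foc}
\frac{\partial N(v)}{\partial w_l}=\sum_{t\ge0}\beta^t\pi_{t-l}'M_t(v)
\end{equation}
for all small $v$ with $v_k=0$ for $k>l$. Differentiating at zero with respect to $v_k$, for $k\le l$, gives
\begin{equation}\label{eq:H}
H_{lk}=A_{lk},\qquad k\le l .
\end{equation}

\emph{(ii) Second-order condition.} Apply \eqref{eq:mimic} with $l=0$, $v=0$, and $\tau w$ in place of $w$, where $w$ is arbitrary and $\tau\to0$. We have $M_t(\tau w)=M_t(0)+\tau(\Theta*w)_t+O(\tau^2)$ uniformly in $t$. The terms of order $\tau$ on the two sides of \eqref{eq:mimic} agree by \eqref{eq:foc}. The terms of order $\tau^2$ give
\[
\tfrac12w'Hw\le w'Aw-\tfrac12w'Dw .
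\]
So the symmetric matrix $K\equiv A+A'-H-D$ is positive semidefinite.

\medskip
\emph{(iii) Conclusion.} For $k\le l$, \eqref{eq:H} implies $H_{kl}=A_{lk}'$. Using \eqref{eq:psipi},
\[
K_{kl}=A_{kl}-D_{kl}=\sum_{t\ge0}\beta^t\psi_{t-k}'\Theta_{t-l}=\beta^lG_{l-k}(\beta).
\]
In particular, $G_0(\beta)=K_{00}$ is symmetric. Let $C_h\equiv\beta^{h/2}G_h(\beta)$ and $C_{-h}\equiv C_h'$ for $h\ge0$. Then $K_{kl}=\beta^{(k+l)/2}C_{l-k}$ for all $k,l$. Since $n$ is arbitrary, Lemma \ref{lem:toeplitz} shows that $S_\beta(\omega)$ is positive semidefinite for all $\omega$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Write $G_h=G_h(b)$. The matrix $G_0$ is symmetric. The sequence $\{G_h\}$ is square-summable, with norm at most $\|\psi\|_{\ell^2}\sum_kb^k\|\Theta_k\|$.

\medskip
\emph{(i) Construction.} Let $\eta_t=(r_t,e_t)$, with no agent-specific shocks. Let $p_t=m_t+r_t$, where $m_t\equiv\sum_k\psi_kz_{t-k}$. Actions are vectors $a_t\in\R^d$, and the state is $s_t=(\eta_t,a_{t-1},a_{t-2},\dots)$. Define
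\begin{align*}
q(s_t,a_t)&\equiv\sum_{k\ge0}\Theta_ka_{t-k}+e_t,\\
u(s_t,a_t)&\equiv-\tfrac12a_t'G_0a_t-\sum_{h\ge1}a_{t-h}'G_ha_t-r_t'q(s_t,a_t),
\end{align*}
and $\kappa\equiv|u|+\|q\|^2+\|a\|^2$. The vector series $\sum_k\Theta_ka_{t-k}$ and $\sum_hG_h'a_{t-h}$ are set to zero where they diverge.

Consider the plan $a_t=z_t$. The series then converge almost surely and in $L^4$, being square-summable combinations of centered i.i.d.\ vectors with fourth moments. They still converge almost surely after any deviation that starts at a finite date. The plan yields \eqref{eq:linear} and satisfies Assumption \ref{asn:opt}(i), and Assumption \ref{asn:prices} holds with $\Gamma=0$. The impulse responses are $\psi$ and $\Theta$ because $E[z_0\sigma(z_0)']=I$. It remains to verify optimality, and by stationarity it suffices to do so at date 0.

\medskip
\emph{(ii) Optimality.} Write an alternative plan as $\tilde a_t=z_t+x_t$, where $x_t$ is adapted and $x_t=0$ for $t<0$. The restriction involving $\kappa$ implies $\sum_tb^t\|x_t\|_2^2<\infty$. The deviation changes the flow payoff at date $t$ by
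\begin{equation}\label{eq:gain}
m_t'\sum_{j=0}^t\Theta_{t-j}x_j-\sum_{h\ge0}z_{t-h}'G_hx_t-\sum_{h=1}^tx_{t-h}'G_hz_t
-\left\{\tfrac12x_t'G_0x_t+\sum_{h=1}^tx_{t-h}'G_hx_t\right\}.
\end{equation}
We multiply by $b^t$, sum over $t\ge0$, and condition on $\F_0$. The rearrangements below are justified by the Cauchy--Schwarz inequality, since $\sum_tb^t\|x_t\|_2<\infty$ and $\sum_hb^{h/2}\|G_h\|<\infty$.

We have $E[m_{j+i}\mid\F_j]=\sum_{h\ge0}\psi_{h+i}z_{j-h}$. The first term in \eqref{eq:gain} therefore contributes
\[
\sum_{j\ge0}b^jE\left[\sum_{i\ge0}b^im_{j+i}'\Theta_ix_j\,\Big|\,\F_0\right]
=\sum_{j\ge0}b^jE\left[\sum_{h\ge0}z_{j-h}'G_hx_j\,\Big|\,\F_0\right],
\]
which cancels the contribution of the second term. The third term contributes zero, because $E[z_t\mid\F_{t-1}]=0$.

Let $y_t\equiv b^{t/2}x_t$, which is almost surely square-summable. Let $C_h\equiv b^{h/2}G_h$ and $C_{-h}\equiv C_h'$. The discounted sum of the terms in braces is $\frac12\sum_{k,l\ge0}y_k'C_{l-k}y_l$. This is nonnegative by Lemma \ref{lem:toeplitz}, so the deviation is not profitable.
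\end{proof}

\subsection{Point identification}

We perturb a given $\Theta$ with the responses of simple agents. A \emph{project} is a finitely supported sequence $\phi=(\phi_j)_{j\ge0}$ in $\R^{d_p}$, where $\phi_j$ is the quantity delivered $j$ periods after the project is started. Define
\[
x_k(b)\equiv\sum_jb^j\psi_{k+j}'\phi_j\in\R^d,\qquad
\Theta_k^\phi\equiv\sum_{j\le k}\phi_j\,x_{k-j}(\beta)' .
\]
The sequence $\Theta^\phi$ is square-summable. Superscripts on $G_h$, $S_b$, and $R$ indicate the quantity response at which they are evaluated. Changing the order of summation gives
\begin{equation}\label{eq:Gphi}
G_h^\phi(b)=\sum_{k\ge0}b^kx_{k+h}(b)x_k(\beta)' .
\end{equation}
Hence $S_\beta^\phi(\omega)=X(\omega)X(\omega)^*$ with $X(\omega)=\sum_k\beta^{k/2}e^{-\iota k\omega}x_k(\beta)$, so $\Theta^\phi\in\C$.

\begin{lem}[Slackening the inequalities]\label{lem:slack}
Under Assumption \ref{asn:rel}(i), there is $\Theta^\star\in\C$ such that $S_b^\star(\omega)$ is Hermitian and positive definite for all $b\in(0,1)$ and all $\omega$. In particular, $R^\star\equiv0$.
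\end{lem}

\begin{proof}
Let $\zeta=\sqrt b\,e^{-\iota\omega}$ and $Z_j=\sum_{k\ge0}\zeta^k\psi_{k+j}'$. If a project delivers only the vector $y$ at the single lag $j$, then \eqref{eq:Gphi} gives $S_b^\phi(\omega)=(b\beta)^jZ_jyy'Z_j^*$.

Choose $m$ such that $\psi_0,\dots,\psi_{m-1}$ have no common nonzero null vector. Let $\Theta^\star$ be the sum of the $\Theta^\phi$ over $j=0,\dots,m$ and over the standard basis vectors $y$. Then
\[
S_b^\star(\omega)=\sum_{j=0}^m(b\beta)^jZ_jZ_j^* .
\]
If $\xi^*S_b^\star(\omega)\xi=0$, then $\xi^*Z_j=0$ for $j\le m$. Since $\psi_j'=Z_j-\zeta Z_{j+1}$, it follows that $\xi^*\psi_j'=0$ for $j<m$. Thus $\xi=0$.
\end{proof}

\begin{lem}[Moving the equalities]\label{lem:rank}
Let Assumption \ref{asn:rel} hold. If $d\ge2$, there is a project with $R^\phi\not\equiv0$. If $d\ge3$, there are four projects whose matrices $R^1(b),\dots,R^4(b)$ span a space of dimension at least two for every $b\in(0,1)\setminus\{\beta\}$.
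\end{lem}

\begin{proof}
Write $\alpha\wedge\tilde\alpha\equiv\alpha\tilde\alpha'-\tilde\alpha\alpha'$. Let $\phi$ deliver $y$ at lag $i$ and $\tilde y$ at lag $j\ne i$. Set $\alpha_k=\psi_{k+i}'y$ and $\tilde\alpha_k=\psi_{k+j}'\tilde y$. By \eqref{eq:Gphi},
\[
R^\phi(b)=(b^i\beta^j-b^j\beta^i)\sum_{k\ge0}b^k\,\alpha_k\wedge\tilde\alpha_k .
\]
Let $\phi^+$ be the same project with both deliveries delayed by one period. The same formula applied to $\phi^+$ gives
\begin{equation}\label{eq:wedge}
R^\phi(b)-\beta^{-1}R^{\phi^+}(b)=(b^i\beta^j-b^j\beta^i)\,(\psi_i'y)\wedge(\psi_j'\tilde y).
\end{equation}
The scalar factor is nonzero for $b\neq\beta$.

Let $V_k\subset\R^d$ be the range of $\psi_k'$. By Assumption \ref{asn:rel}, these spaces together span $\R^d$, and at least two of them are nonzero. Fix $i$ with $V_i\ne\{0\}$. If $d\ge2$, there are $j\ne i$ and linearly independent vectors $\alpha\in V_i$ and $\tilde\alpha\in V_j$, since otherwise all the $V_k$ would lie in one line. Then $\alpha\wedge\tilde\alpha\ne0$, and \eqref{eq:wedge} proves the first claim.

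If $d\ge3$, some $V_k$ contains a vector $\hat\alpha$ outside the span of $\alpha$ and $\tilde\alpha$. Pair $\hat\alpha$ with $\alpha$ if $k\ne i$, and with $\tilde\alpha$ if $k=i$. This produces a second wedge product of vectors from two different lags, and it is linearly independent of $\alpha\wedge\tilde\alpha$. Apply \eqref{eq:wedge} to both products.
\end{proof}

\begin{lem}[Transversality]\label{lem:null}
Let $R^1,\dots,R^4$ be as in Lemma \ref{lem:rank}, and let $R^0$ correspond to any $\Theta^0\in\ell^2$. The set of $\mu\in\R^4$ such that $R^0(b)+\sum_m\mu_mR^m(b)=0$ for some $b\in(0,1)\setminus\{\beta\}$ has Lebesgue measure zero.
\end{lem}

\begin{proof}
For each such $b$, the linear map $\mu\mapsto\sum_m\mu_mR^m(b)$ has rank at least two. Cover $(0,1)\setminus\{\beta\}$ by countably many open intervals, on each of which a fixed $2\times2$ minor of this map is nonzero. On each interval, the equation determines two coordinates of $\mu$ as smooth functions of $b$ and the other two coordinates. The solutions $\mu$ thus lie in a smooth image of an open subset of $\R^3$, which is a null set in $\R^4$.
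\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:number}]
\emph{(i)} When $d=1$, $S_b(\omega)$ is a real scalar. The set of $\Theta\in\C$ with $\min_\omega S_\beta(\omega)>0$ is open in $\C$. It is dense, because it contains $\Theta+\tau\Theta^\star$ for all $\Theta\in\C$ and $\tau>0$. On this set, continuity gives $\min_\omega S_b(\omega)>0$ for all $b$ near $\beta$.

\medskip
\emph{(ii)} The set of $\Theta\in\C$ with $R\not\equiv0$ is open. It is dense, because a small multiple of the $\Theta^\phi$ from Lemma \ref{lem:rank} can be added to any $\Theta$ with $R\equiv0$. On this set, the analytic function $R_{12}$ has isolated roots in $(-1,1)$.

For the second claim, fix $b_1\in(0,1)\setminus\{\beta\}$ and three horizons at which $\psi_k\ne0$. There is a nonzero polynomial $P$ that contains only these three powers and vanishes at $\beta$ and $b_1$. By Descartes' rule of signs, both roots are simple. When $\psi_k\ne0$, the $(1,2)$ entry of $\psi_k'\Theta_k-\Theta_k'\psi_k$ is a nonzero linear function of $\Theta_k$. So there is a finitely supported $\Theta^1$ with $R_{12}=P$.

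Let $\Theta^2=\Theta^1+L\Theta^\star$. It also has $R_{12}=P$. For large $L$, its matrices $S_\beta(\omega)$ and $S_{b_1}(\omega)$ are Hermitian and positive definite for all $\omega$, so $\Theta^2\in\C$. Choose a small closed interval around $b_1$ that excludes $\beta$. For every $\Theta$ close enough to $\Theta^2$, the function $R_{12}$ changes sign on this interval, and the Hermitian part of $S_b(\omega)$ is positive definite throughout it. A root of $R_{12}$ in the interval therefore belongs to $\B(\psi,\Theta)$. If $\Theta\in\C$, so does $\beta$.

\medskip
\emph{(iii)} Let $U$ be the set of $\Theta\in\C$ for which $R$ has no root in $(0,1)\setminus\{\beta\}$. On $U$ we have $\B=\{\beta\}$. Having no root in a given compact set is an open condition, and $(0,1)\setminus\{\beta\}$ is a countable union of compact sets. So $U$ is a $G_\delta$ set. Take any $\Theta^0\in\C$, and let $\Theta^1,\dots,\Theta^4$ be the responses of the four projects in Lemma \ref{lem:rank}. By Lemma \ref{lem:null}, $\Theta^0+\sum_m\mu_m\Theta^m\in U$ for almost every $\mu\in(0,\infty)^4$. Hence $U$ is dense.
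\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:logit}]
Given a project $\phi$, consider an agent who decides in each period whether to start it. Thus $a_t\in\{0,1\}$ and $q_t=\sum_j\phi_ja_{t-j}$, and the state records the recent actions. Let $u_t=a_t\nu_t$, where the $\nu_t$ are i.i.d.\ standard logistic taste shocks, independent of everything else. Up to terms fixed by past actions, the objective is the expectation of $\sum_t\beta^ta_t(\nu_t+X_t)$, where
\[
X_t\equiv\sum_j\beta^j\phi_j'E[p_{t+j}\mid\F_t].
\]
It is therefore optimal to start the project when $\nu_t+X_t>0$.

Since $\Gamma=0$, $X_t$ equals $\sum_kx_k(\beta)'z_{t-k}$ plus a term that does not involve $z$. By Lemma \ref{lem:smooth}, $E[a_k\sigma(z_0)']=\chi\,x_k(\beta)'$, where $\chi>0$ is the expectation of the logistic density evaluated at $X_0$. The quantity response of this type is thus $\chi\Theta^\phi$.

Use the four projects of Lemma \ref{lem:rank}, and assign types independently of all shocks. Prices are unchanged, so the mixed population is again an economy with discount factor $\beta$. Its quantity response is $(1-\sum_m\lambda_m)(\Theta+\sum_m\mu_m\Theta^m)$, where $\mu_m=\chi_m\lambda_m/(1-\sum_i\lambda_i)$. The map $\lambda\mapsto\mu$ is a diffeomorphism onto $(0,\infty)^4$. The claim follows from Proposition \ref{prop:nec} and Lemma \ref{lem:null}.
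\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sign}]
Each nonzero term of
\[
b^{-k_0-1/2}\,y'R(b)\tilde y=\sum_k\rho_kb^{k-k_0-1/2}
\]
has a strictly negative derivative on $(0,1)$, and so does the sum. The sum therefore has at most one root, and that root is simple. By Proposition \ref{prop:nec}, $\beta$ is a root.
\end{proof}

\subsection{Consistency and asymptotic normality}

\begin{proof}[Proof of Proposition \ref{prop:AN}]
As in LPT, we exploit the bilinearity of the moment function. Write $g(b)=\sum_kb^kB(\gamma_k)$, where $B$ is a fixed quadratic map. Let $\Delta_k=\widehat\gamma_k-\gamma_k$ and $\bar b=\max\mathcal I$. The $\gamma_k$ are bounded. So, uniformly on $\mathcal I$, both $\widehat g-g$ and its derivative are bounded by a constant times
\[
\sum_k(1+k)\bar b^k\left(\|\Delta_k\|+\|\Delta_k\|^2\right).
\]
This is $O_p(T^{-1/2})$ by Assumption \ref{asn:sampling}(i). Consistency follows from Newey and McFadden (1994, Theorem 2.1).

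Since $g(\beta)=0$,
\[
\sqrt T\widehat g(\beta)=\sum_k\beta^k\,\frac{\partial B(\gamma_k)}{\partial\gamma'}\sqrt T\Delta_k+O_p(T^{-1/2}).
\]
The sum over $k\le K$ is asymptotically normal by Assumption \ref{asn:sampling}(ii). The sum over $k>K$ has $L^2$ norm at most a constant times $\sum_{k>K}\beta^k(1+k)^{1/2}$, uniformly in $T$. By Fatou's lemma, the same bound holds for the tails of the limiting normal series, which therefore converges. Hence $\sqrt T\widehat g(\beta)$ is asymptotically normal. Together with the uniform convergence of the derivative, this verifies the conditions of Newey and McFadden (1994, Theorem 3.2).
\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Abbring, J. H., and {\O}. Daljord (2020a). Identifying the discount factor in dynamic discrete choice models. \emph{Quantitative Economics} 11, 471--501.
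\item Abbring, J. H., and {\O}. Daljord (2020b). A comment on ``Estimating dynamic discrete choice models with hyperbolic discounting'' by Hanming Fang and Yang Wang. \emph{International Economic Review} 61.
\item Allen, R., and J. Rehbeck (2019). Identification with additively separable heterogeneity. \emph{Econometrica} 87.
\item Auclert, A., B. Bard\'oczy, M. Rognlie, and L. Straub (2021). Using the sequence-space Jacobian to solve and estimate heterogeneous-agent models. \emph{Econometrica} 89.
\item Barnichon, R., and G. Mesters (2020). Identifying modern macro equations with old shocks. \emph{Quarterly Journal of Economics} 135.
\item Becker, G. S., M. Grossman, and K. M. Murphy (1994). An empirical analysis of cigarette addiction. \emph{American Economic Review} 84.
\item Berry, S. T., and G. Compiani (2023). An instrumental variable approach to dynamic models. \emph{Review of Economic Studies} 90.
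\item Caputo, M. R. (1990). Comparative dynamics via envelope methods in variational calculus. \emph{Review of Economic Studies} 57.
\item Ching, A. T., and M. Osborne (2020). Identification and estimation of forward-looking behavior: The case of consumer stockpiling. \emph{Marketing Science} 39.
\item De Groote, O., and F. Verboven (2019). Subsidies and time discounting in new technology adoption: Evidence from solar photovoltaic systems. \emph{American Economic Review} 109.
\item Hao, Y., H. Kasahara, and K. Shimotsu (2026). Semiparametric identification of the discount factor and payoff function in dynamic discrete choice models. arXiv:2507.19814, version of November 2026.
\item Hendel, I., and A. Nevo (2006). Measuring the implications of sales and consumer inventory behavior. \emph{Econometrica} 74.
\item Hotelling, H. (1932). Edgeworth's taxation paradox and the nature of demand and supply functions. \emph{Journal of Political Economy} 40.
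\item Hu, Y., and M. Shum (2012). Nonparametric identification of dynamic models with unobserved state variables. \emph{Journal of Econometrics} 171.
\item Kalman, R. E. (1964). When is a linear control system optimal? \emph{Journal of Basic Engineering} 86.
\item Kalouptsidi, M., P. T. Scott, and E. Souza-Rodrigues (2021). Linear IV regression estimators for structural dynamic discrete choice models. \emph{Journal of Econometrics} 222.
\item Kasahara, H., and K. Shimotsu (2009). Nonparametric identification of finite mixture models of dynamic discrete choices. \emph{Econometrica} 77.
\item Komarova, T., F. Sanches, D. Silva Junior, and S. Srisuma (2018). Joint analysis of the discount factor and payoff parameters in dynamic discrete choice models. \emph{Quantitative Economics} 9, 1153--1194.
\item Kono, H. (2025). Untestability of average Slutsky symmetry. arXiv:2501.18923.
\item Liu, H., and Z. Lin (2026). Identifying the discount factor in dynamic discrete choice with backward autoregressions. arXiv:2611.35350.
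\item Liu, L., M. Plagborg-M{\o}ller, and N. M. P. Tan (2026). Limited-information estimation of heterogeneous agent models. arXiv:2608.13953.
\item Lucas, R. E., and E. C. Prescott (1971). Investment under uncertainty. \emph{Econometrica} 39.
\item Magnac, T., and D. Thesmar (2002). Identifying dynamic discrete decision processes. \emph{Econometrica} 70.
\item Newey, W. K., and D. McFadden (1994). Large sample estimation and hypothesis testing. \emph{Handbook of Econometrics}, vol.~4.
\item Norets, A., and X. Tang (2014). Semiparametric inference in dynamic binary choice models. \emph{Review of Economic Studies} 81.
\item Pavan, A., I. Segal, and J. Toikka (2014). Dynamic mechanism design: A Myersonian approach. \emph{Econometrica} 82.
\item Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics} 16.
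\item Rust, J. (1994). Structural estimation of Markov decision processes. \emph{Handbook of Econometrics}, vol.~4.
\item Stoker, T. M. (1986). Consistent estimation of scaled coefficients. \emph{Econometrica} 54.
\end{list}

\end{document}
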